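\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Avoidable trees in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonamy, Defrain, Hatzel and Thiebaut proved that a graph with an induced $P_k$ has an avoidable one, and asked whether any other structure behaves in this way.
We show that their theorem is the case $d=2$ of a theorem on balls in the $d$-regular tree, where an extension adds one layer of leaves.
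We also find infinitely many trees other than paths for which an extension by three leaves is enough.
Both results come from one statement about arbitrary families of vertex sets, and hold in the refined form in which the copy must stay away from a given connected set.
In that form three is optimal: with two leaves, the theorem holds exactly when they extend a path component at its ends.
\end{abstract}

\section{Introduction}\label{sec:intro}

An induced path $P$ is \emph{avoidable} if every induced path of the form $xPy$ lies on an induced cycle.
The notion goes back to the theorem of Dirac~\cite{dirac} that chordal graphs have simplicial vertices.
Avoidable vertices exist in all graphs~\cite{ocf}, as do avoidable edges in graphs with an edge~\cite{bcgms}.
Bonamy, Defrain, Hatzel and Thiebaut~\cite{bdht} proved the corresponding statement for paths of every length, which also contains an earlier theorem of Chv\'atal, Rusu and Sritharan~\cite{crs}.
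Here we extend it to graphs other than paths.

\subsection{From avoidable paths to avoidable trees}

A \emph{rooted graph} is a graph $H$ with a list $r_1,\dots,r_m$ of $m\geq 2$ vertices, its \emph{roots}. Repetitions are allowed.
A \emph{copy} of $H$ in $G$ is an induced subgraph of $G$ together with an isomorphism to $H$, so that a copy has roots too.
For $m=2$, the next two definitions are those of Gurvich, Krnc, Milani\v{c} and Vyalyi~\cite{beyond}.

\begin{definition}[Extension]
The graph $H^+$ is obtained from $H$ by adding, for each $i$, a \emph{new vertex} whose only neighbour is $r_i$.
An \emph{extension} of a copy of $H$ in $G$ is an induced $H^+$ in $G$ obtained from the copy in this way.
\end{definition}

\begin{definition}[Failing, avoidable]
An extension of a copy $S$ is \emph{failing} if no component of $G-N[S]$ is adjacent to two of its new vertices.
The copy is \emph{avoidable} in $G$ if none of its extensions is failing.
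\end{definition}

When $H$ is a tree, an extension that is not failing has two new vertices such that the path between them closes into an induced cycle, the rest of which lies outside $N[S]$.
In particular, for $P_k$ rooted at its ends we recover avoidable paths. (The vertex of $P_1$ is listed twice.)

\begin{definition}[Basic and refined properties]\label{def:properties}
A rooted graph $H$ has the \emph{basic property} if every graph with a copy of $H$ has an avoidable one.
It has the \emph{refined property} if, for every graph $G$ and every set $X\subseteq V(G)$ that is empty or connected, either $G-N[X]$ has no copy of $H$ or it has one that is avoidable in $G$.
\end{definition}

The refined property implies the basic one, by taking $X=\emptyset$.

\begin{theorem}[Bonamy et al.~\cite{bdht}]\label{thm:bdht}
For every $k\geq 1$, the path $P_k$ rooted at its ends has the refined property, and hence the basic property.
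\end{theorem}

Gurvich et al.~\cite{shifting} strengthened this by showing that an avoidable path can be reached from any induced path by a sequence of shifts.
The authors of~\cite{bdht} asked whether the theorem holds for structures other than paths, and left the meaning of avoidability open.
The question was studied for graphs with two roots in~\cite{beyond}, where those with the basic property are called \emph{inherent}.
It is shown there that a connected inherent graph is a subcubic tree, and many trees are ruled out.
According to~\cite{nni}, the paths of Theorem~\ref{thm:bdht} are the only connected examples known.

We show that there are many others once more roots are allowed.
Fix $d\geq 2$ and $r\geq 0$.
In the infinite $d$-regular tree, let $T_{d,2r+1}$ be the ball of radius $r$ around a vertex, and let $T_{d,2r+2}$ be the ball of radius $r$ around the two ends of an edge.
This vertex, or pair of vertices, is the \emph{centre}.
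A longest path of $T_{d,k}$ has $k$ vertices.
We list each vertex $v$ of $T_{d,k}$ as a root $d-\deg(v)$ times, so that $T_{d,k}^+=T_{d,k+2}$.
The \emph{branches} of an extension are the components left when its centre is deleted.

\begin{theorem}\label{thm:regular}
For all $d\geq 2$ and $k\geq 1$, the tree $T_{d,k}$ has the refined property.
Moreover, the copy $S$ can be chosen so that, for each of its extensions, a single component of $G-N[S]$ is adjacent to a new vertex in every branch.
\end{theorem}

As $T_{2,k}=P_k$, the case $d=2$ is Theorem~\ref{thm:bdht}.
For $d\geq 3$ the number of roots grows with $k$, but this is not needed in order to go beyond paths.
For $j\geq 1$, let $L_j$ be the path $v_0v_1\dots v_{2j+1}$ with a leaf $w_i$ attached to $v_i$ for each odd $i\leq 2j-1$.
Its roots are $v_0,v_{2j+1},v_{2j+1}$ (see Figure~\ref{fig:caterpillar}).
The tree $L_1$ is the fork on five vertices.

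\begin{figure}[ht]
\centering
\begin{tikzpicture}[old/.style={circle,draw,fill=black,inner sep=1.8pt},
                    fresh/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw (-1,0)--(6,0);
\foreach \i in {1,3,5} {\draw (\i,0)--(\i,0.8);}
\foreach \i in {0,...,5} {\node[old,label=below:$v_{\i}$] at (\i,0) {};}
\foreach \i in {1,3} {\node[old,label=above:$w_{\i}$] at (\i,0.8) {};}
\node[fresh,label=below:$v_{-1}$] at (-1,0) {};
\node[fresh,label=below:$v_{6}$] at (6,0) {};
\node[fresh,label=above:$w_{5}$] at (5,0.8) {};
\end{tikzpicture}
\caption{The tree $L_2$ in black, and the three new vertices of $L_2^+$ in white.}
\label{fig:caterpillar}
\end{figure}

\begin{theorem}\label{thm:three}
For every $j\geq 1$, the tree $L_j$, with its three roots, has the refined property.
\end{theorem}

Three roots cannot be replaced by two.
In fact we determine all graphs with two roots, connected or not, that have the refined property.

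\begin{theorem}\label{thm:two}
A graph with two roots has the refined property if and only if the roots are the ends of a component that is a path.
\end{theorem}

The positive results all follow from Theorem~\ref{thm:general} in Section~\ref{sec:general}, which makes no reference to roots or to trees.
The ``only if'' part of Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.
It concerns the refined property; we do not classify the graphs with two roots that have the basic property.

\subsection{Consequences}\label{subsec:cons}

We first extend the theorem of Chv\'atal et al.~\cite{crs}, which is the case $d=2$ below.

\begin{corollary}
If $G$ contains a copy of $T_{d,k}$ and has no induced cycle on $k+3$ or more vertices, then some copy of $T_{d,k}$ in $G$ has no extension.
\end{corollary}

\begin{proof}
Let $S$ be given by Theorem~\ref{thm:regular}, and suppose that it has an extension.
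Take two branches, attached to different vertices of the centre if $k$ is even.
They contain new vertices $x$ and $y$ adjacent to a common component of $G-N[S]$.
The $x$--$y$ path of the extension has $k+2$ vertices, and a shortest $x$--$y$ path through that component closes it into an induced cycle that is too long.
\end{proof}

The next three statements are proved in Section~\ref{sec:general}.
The first extends the shifting theorem of~\cite{shifting}.
A \emph{shift} replaces a copy by another copy contained in one of its extensions.

\begin{corollary}\label{cor:shift}
Let $H$ be $T_{d,k}$ or $L_j$.
In every graph, every copy of $H$ can be turned into an avoidable one by a sequence of shifts.
\end{corollary}

Extensions need not consist of leaves.
Let $J\,\square\,P_k$ be the Cartesian product: it has $k$ layers, each a copy of $J$, and corresponding vertices of consecutive layers are adjacent.

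\begin{corollary}\label{cor:product}
Let $J$ be any non-null graph and $k\geq 1$.
If $G$ contains an induced $J\,\square\,P_k$, then it contains one, say $S$, with the following property.
Whenever $S$ forms the $k$ middle layers of an induced $J\,\square\,P_{k+2}$, some component of $G-N[S]$ is adjacent to both end layers.
\end{corollary}

Here $J=K_1$ gives paths again, and $J=P_\ell$ gives grids.
Taking $k=1$ gives an avoidability theorem for every graph $J$, in particular for cliques, a case singled out in~\cite{bdht}.

Finally, any number of paths can be treated at once.

\begin{corollary}\label{cor:several}
If $G$ contains pairwise disjoint and non-adjacent induced paths on $k_1,\dots,k_p$ vertices, then it contains such paths $Q_1,\dots,Q_p$ with each $Q_i$ avoidable in $G-N[\bigcup_{\ell\neq i}Q_\ell]$.
\end{corollary}

For $p\geq 3$ one cannot require avoidability in $G$ itself, as a long path shows.

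\section{A statement for arbitrary families}\label{sec:general}

Graphs are finite and simple, and we identify induced subgraphs with their vertex sets.
For $S\subseteq V(G)$, the set $N[S]$ consists of $S$ and all vertices with a neighbour in $S$, and $N(S)=N[S]\setminus S$.
We say that a set $A$ \emph{misses} $S$ if $A\cap N[S]=\emptyset$. This relation is symmetric.

\begin{definition}[Opposite sides]
Let $\F$ be a family of subsets of $V(G)$ and let $S\in\F$.
A \emph{side} of $S$ is a non-empty subset of $N(S)$.
Two sides $A$ and $B$ are \emph{opposite} if $S\cup A$ contains a member of $\F$ that misses $B$, and $S\cup B$ contains a member of $\F$ that misses $A$.
\end{definition}

For instance, if $\F$ is the family of induced $P_k$'s and $xPy$ is an induced path with $P\in\F$, then $\{x\}$ and $\{y\}$ are opposite sides of $P$.

\begin{theorem}\label{thm:general}
Let $\F$ be a family of subsets of $V(G)$, and let $X\subseteq V(G)$ be empty or connected.
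If some member of $\F$ misses $X$, then there is a member $S$ that misses $X$ and has the following property.
Let $A_1,\dots,A_p$ be sides of $S$, with $p\geq 2$, and suppose that the graph on $\{1,\dots,p\}$ joining $i$ to $\ell$ when $A_i$ and $A_\ell$ are opposite is connected.
Then some component of $G-N[S]$ is adjacent to all of $A_1,\dots,A_p$.
\end{theorem}

We choose $S$ so that the components of $G-N[S]$ are lexicographically as large as possible.
Enlarging a component of what remains is a classical technique for non-separating paths and cycles (see~\cite{tt}).
It is implicit in the contractions of~\cite{bdht}, and related extremal arguments for avoidability appear in~\cite{beyond,nni}.

\begin{proof}
Let $n=|V(G)|$ and $b=n+1$.
Give weight $n$ to each vertex of $X$ and weight $1$ to each other vertex, and write $\omega(C)$ for the total weight of a set $C$.
For $Y\subseteq V(G)$, let
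\[
\varphi(Y)=\sum_{C\text{ a component of }G[Y]} b^{\,\omega(C)}.
\]
Since $b^{\alpha+\beta}\geq b^\alpha+b^\beta$ for positive integers $\alpha$ and $\beta$, we have $\varphi(Y)\leq b^{\omega(Y)}$.
For the same reason,
\begin{equation}\label{eq:packing}
\varphi(Y)\geq \sum_i b^{\,\omega(C_i)}
\end{equation}
whenever the $C_i$ are disjoint, non-empty, connected subsets of $Y$.
Choose $S\in\F$ maximising $\varphi(V(G)\setminus N[S])$.

We first check that $S$ misses $X$, assuming $X\neq\emptyset$.
If $X\subseteq Y$, then $\varphi(Y)\geq b^{n|X|}$ by~\eqref{eq:packing}.
If $X\not\subseteq Y$, then $\omega(Y)\leq n(|X|-1)+n-|X|<n|X|$, and so $\varphi(Y)<b^{n|X|}$.
As some member of $\F$ misses $X$, so does $S$.

\begin{lemma}\label{lem:heaviest}
Let $A$ and $B$ be opposite sides of $S$.
Then some component of $G-N[S]$ is adjacent to $A\cup B$, and every heaviest such component is adjacent to both $A$ and $B$.
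\end{lemma}

\begin{proof}
Suppose not.
If no component is adjacent to $A\cup B$, let $C=\emptyset$ and let $a$ be any vertex of $A$.
Otherwise, by symmetry, some heaviest component $C$ among those adjacent to $A\cup B$ is not adjacent to $B$; let $a\in A$ have a neighbour in $C$.
In both cases $C\cup\{a\}$ is connected and has weight at least $\omega(C)+1$.

Let $C_1,\dots,C_q$ be the components of $G-N[S]$ that are heavier than $C$.
None of them is adjacent to $B$.
Let $S'\subseteq S\cup B$ be a member of $\F$ that misses $A$.
The sets $C_1,\dots,C_q$ and $C$ miss $S\cup B$, and hence $S'$, and the vertex $a$ misses $S'$ as well.
By~\eqref{eq:packing},
\[
\varphi(V(G)\setminus N[S'])\;\geq\;\sum_{i=1}^q b^{\,\omega(C_i)}+b^{\,\omega(C)+1}
\;>\;\sum_{i=1}^q b^{\,\omega(C_i)}+n\,b^{\,\omega(C)}
\;\geq\;\varphi(V(G)\setminus N[S]),
\]
where the last step uses that $G-N[S]$ has at most $n$ components.
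This contradicts the choice of $S$.
\end{proof}

Now let $A_1,\dots,A_p$ be as in the statement.
Two of them are opposite, so by Lemma~\ref{lem:heaviest} some component of $G-N[S]$ is adjacent to their union.
Let $C$ be a heaviest component adjacent to $A_1\cup\dots\cup A_p$.
If $C$ is adjacent to $A_i$ and $A_\ell$ is opposite to $A_i$, then $C$ is a heaviest component adjacent to $A_i\cup A_\ell$, and so it is adjacent to $A_\ell$.
By connectivity, $C$ is adjacent to all the sides.
\end{proof}

In the applications, $\F$ is the family of vertex sets of copies of the graph in question, unless we say otherwise, and $S$ is given by Theorem~\ref{thm:general}.
It only remains to find opposite sides in each extension.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $T$ be an extension of $S$, with centre $Z$.
All distances are taken in $T$.
Thus $S$ is the ball of radius $r=\lfloor (k-1)/2\rfloor$ around $Z$, and the new vertices are those at distance $r+1$ from $Z$.
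For a branch $Q$, let $A_Q$ be its set of new vertices, which is a side of $S$.
Let $qz$ be the edge with $q\in Q$ and $z\in Z$, and put
\[
Z_Q=\{q\}\ \text{ if $k$ is odd},\qquad Z_Q=\{q,z\}\ \text{ if $k$ is even}.
\]
Let $S_Q$ be the ball of radius $r$ around $Z_Q$.
A vertex at distance less than $r$ from $Z_Q$ lies in $S$, so it has degree $d$ in $T$.
Hence $S_Q$ is a copy of $T_{d,k}$.
Moreover $S_Q\subseteq S\cup A_Q$.

Let $Q'$ be another branch, attached to the other vertex of $Z$ if $k$ is even.
The vertices of $A_{Q'}$ are at distance $r+2$ from $Z_Q$.
As $T$ is induced in $G$, the set $S_Q$ misses $A_{Q'}$.
By symmetry, $A_Q$ and $A_{Q'}$ are opposite.
These pairs form a complete graph on the branches if $k$ is odd, and a complete bipartite graph if $k$ is even.
Both are connected, so one component of $G-N[S]$ is adjacent to every $A_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
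Consider an extension of $S$.
Denote its new vertices by $v_{-1}$, which is adjacent to $v_0$, and by $v_{2j+2}$ and $w_{2j+1}$, which are adjacent to $v_{2j+1}$.
Let $A=\{v_{-1}\}$ and $B=\{v_{2j+2},w_{2j+1}\}$.
The reflection $i\mapsto 2j-i$ of the indices maps $S$ onto the copy
\[
\{v_{-1},\dots,v_{2j}\}\cup\{w_1,w_3,\dots,w_{2j-1}\},
\]
which lies in $S\cup A$ and misses $B$.
The reflection $i\mapsto 2j+2-i$ maps $S$ onto the copy
\[
\{v_{1},\dots,v_{2j+2}\}\cup\{w_3,w_5,\dots,w_{2j+1}\},
\]
which lies in $S\cup B$ and misses $A$.
So $A$ and $B$ are opposite, and some component of $G-N[S]$ is adjacent to both.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
Let $\F$ consist of the vertex sets of the copies that can be reached from the given one by shifts.
The two proofs above only use copies contained in an extension of $S$, and these belong to $\F$.
So both proofs apply to this family.
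\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Number the layers of the larger product from $0$ to $k+1$.
Layers $0,\dots,k-1$ form a copy that misses layer $k+1$, and layers $2,\dots,k+1$ form a copy that misses layer $0$.
So the two end layers are opposite sides of $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:several} and of the ``if'' part of Theorem~\ref{thm:two}]
Let $H$ be any graph, let $Q$ be a component of $S$ that is a path, and let $xQy$ be an induced path in which $x$ and $y$ miss $S\setminus Q$.
Adding $x$ to $S$ and deleting the neighbour of $y$ gives a copy of $H$ that misses $y$.
The same holds with $x$ and $y$ exchanged, so $\{x\}$ and $\{y\}$ are opposite.
Hence some component of $G-N[S]$ is adjacent to both $x$ and $y$.
This proves the ``if'' part of Theorem~\ref{thm:two}.
That component lies in $G-N[S\setminus Q]$, so taking for $H$ a disjoint union of paths gives the corollary.
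\end{proof}

\section{Graphs with two roots}\label{sec:two}

We now prove the ``only if'' part of Theorem~\ref{thm:two}.
The idea is to show that, with two roots, the refined property forces the two new vertices to be opposite sides.
We then check that this happens only for paths.

A \emph{branch vertex} is a vertex of degree at least three.
A \emph{leg} is a path that starts at a leaf, contains no branch vertex, and ends at a neighbour of a branch vertex.
Its \emph{length} is its number of vertices.
In a connected graph that is not a path, every leaf lies on exactly one leg, and distinct legs are disjoint.

We begin with a construction for one root.
Its first case follows the method of pendant extensions of~\cite{beyond}.

\begin{lemma}\label{lem:one}
For every graph $H$ and vertex $s$ of $H$, there is a graph $D$ that contains a copy of $H$ and has the following property.
For every copy $S$ of $H$ in $D$, there is a vertex $x\notin S$ whose only neighbour in $S$ is the image of $s$, and all of whose neighbours lie in $N[S]$.
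\end{lemma}

\begin{proof}
Suppose first that $H$ is connected, and let $h=|V(H)|$.
We also write $s$ for its image in a copy.
We will obtain slightly more: either $x$ is a leaf of $D$, or $N[S]=V(D)$.

\medskip\noindent
\emph{Case 1: $s$ has degree at least two.}
Form $D$ by attaching $h$ leaves to every vertex of $H$.
In any copy, $s$ is not one of these leaves, so it carries $h$ of them.
At least one is outside the copy, and we take it as $x$.

\medskip\noindent
\emph{Case 2: $H$ is a path and $s$ is one of its ends.}
Let $D$ be the cycle on $h+2$ vertices.
A copy $S$ consists of $h$ consecutive vertices, so $N[S]=V(D)$.
We take for $x$ a neighbour of $s$ outside $S$.

\medskip\noindent
\emph{Case 3: $s$ is a leaf and $H$ is not a path.}
Let $\mu$ be the length of the leg of $s$.
Form $D$ by prolonging every leg of $H$ of length at most $\mu$ to length $\mu+1$.

Let $S$ be a copy of $H$ in $D$.
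Every branch vertex of $S$ is a branch vertex of $D$, and in both graphs the degrees of the branch vertices have the same sum.
Hence $S$ contains all branch vertices of $D$ and all their neighbours.
As $S$ is connected, it meets each leg of $D$ in a leg of $S$.
The two graphs have equally many legs, so this is a bijection between their legs.

They also have equally many legs of length greater than $\mu+1$, and each such leg of $S$ lies in such a leg of $D$.
So these legs are matched with one another.
The leg of $s$ in $S$ has length $\mu$, and therefore lies in a leg of $D$ of length exactly $\mu+1$.
We take for $x$ the leaf of that leg of $D$, which is adjacent to $s$.

\medskip
Now let $H$ be arbitrary.
Let $H_0$ be the component containing $s$, and let $D_0$ be the graph constructed above for $H_0$.
Let $H_1$ be the union of the components of $H$ that have no copy in $D_0$.
Let $D$ be the disjoint union of $H_1$ and of one copy of $D_0$ for each remaining component of $H$.
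Then $D$ contains a copy of $H$.

In any copy $S$ of $H$ in $D$, the image of $H_1$ lies in the part $H_1$ of $D$, and so fills it.
Thus the image $S_0$ of $H_0$ lies in one of the copies of $D_0$, which provides a vertex $x$ for $S_0$.
Either $x$ is a leaf of $D$, or $N[S_0]$ is this whole copy of $D_0$, which then contains no other vertex of $S$.
In both cases $x$ has no neighbour in $S\setminus S_0$, as required.
\end{proof}

Let $H$ have roots $s$ and $t$, and let $x$ and $y$ be the corresponding new vertices of $H^+$.
Put $H_x=H^+-\{t,y\}$ and $H_y=H^+-\{s,x\}$.
Both graphs have as many vertices as $H$.

\begin{lemma}\label{lem:iso}
If $H$ has the refined property, then $H_x$ and $H_y$ are isomorphic to $H$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $H_x$ is not isomorphic to $H$.
Let $D$ be given by Lemma~\ref{lem:one} for $H$ and $s$.
For each copy $S$ of $H$ in $D$, let $x_S$ be the vertex provided by that lemma, let $t_S$ be the image of $t$, and put
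\[
Z_S=(S\setminus\{t_S\})\cup\{x_S\}.
\]
This set induces $H_x$, so it contains no copy of $H$.
Form $G$ from $D$ by adding, for each copy $S$, a vertex $y_S$ adjacent to every vertex of $V(D)\setminus Z_S$, and then a vertex $u$ adjacent to every $y_S$.
No other edges are added.
Thus $G-N[u]=D$ contains a copy of $H$.

Let $S$ be any copy in $D$.
The only neighbour of $y_S$ in $S\cup\{x_S\}$ is $t_S$, so $x_S$ and $y_S$ form an extension of $S$.
For every copy $S'$ in $D$ we have $S\not\subseteq Z_{S'}$, and so $y_{S'}\in N[S]$.
The neighbours of $x_S$ in $D$ lie in $N[S]$ too, by Lemma~\ref{lem:one}.
Hence $x_S$ is adjacent to no component of $G-N[S]$, and the extension is failing.
So no copy in $G-N[u]$ is avoidable in $G$, and the refined property fails for $X=\{u\}$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:two}]
Let $H$ have the refined property, so that $H_x\cong H_y\cong H$.
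If $s=t$, then $H_x$ has $|E(H)|-\deg(s)$ edges.
So $s$ is isolated, and forms a component that is a path.

Assume now that $s\neq t$.
Then $H_x$ has $|E(H)|-\deg(t)+1$ edges, so $t$ is a leaf.
Likewise $s$ is a leaf.
Suppose that $s$ and $t$ lie in different components, with $\mu$ and $\lambda$ vertices respectively, and by symmetry let $\mu\geq\lambda$.
In $H_x$ these components have $\mu+1$ and $\lambda-1$ vertices.
So $H_x$ has more components on at least $\mu+1$ vertices than $H$ does, a contradiction.

Thus $s$ and $t$ are leaves of the same component, and it remains to show that this component is a path.
If it is not, let $\mu$ and $\lambda$ be the lengths of the legs of $s$ and $t$, again with $\mu\geq\lambda$.
If $\lambda=1$, then the degrees of the branch vertices have a smaller sum in $H_x$ than in $H$.
If $\lambda\geq 2$, then the two legs have lengths $\mu+1$ and $\lambda-1$ in $H_x$, so $H_x$ has more legs of length at least $\mu+1$ than $H$ does.
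Both cases contradict $H_x\cong H$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

For two roots, the sufficient condition given by Theorem~\ref{thm:general} is also necessary for the refined property.
The graph built in Lemma~\ref{lem:iso} may, however, contain avoidable copies that meet $N[u]$.
It therefore does not refute the basic property, and we leave open the following question, which goes back to~\cite{beyond}.

\begin{question}
Is every connected graph with two roots and the basic property a path rooted at its ends?
\end{question}

With more roots, Theorems~\ref{thm:regular} and~\ref{thm:three} show that the answer to the analogous question is negative, and we have no full description of the examples.

\begin{question}
Which rooted trees with three or more roots have the refined property?
\end{question}

\end{document}
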